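# Instance-optimal resizable arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarjan and Zwick showed that a resizable array of length $N$ can be kept in $N+O(N^{1/r})$ words, with constant-time access and $O(r)$ amortized time per grow or shrink, if $N+O(N^{1-1/r})$ words are available during resizing. They proved that the $O(r)$ bound is optimal for a restricted class of implementations.

We obtain optimality on every sequence of operations, against all implementations, and for every amount of extra space. Let $\varepsilon>0$, and let $s(N)\ge1$ be any non-decreasing bound with $s(2N)\le 2s(N)$. We give a deterministic online implementation with constant-time access that uses $O(s(N)/\varepsilon)$ extra words, and $O(N/s(N))$ more while resizing. On every sequence it makes at most $1+\varepsilon$ times as many item assignments as any implementation with $s(N)$ extra words, even one that knows the sequence in advance. For $s(N)=\Theta(N^{1/r})$ with $r$ fixed we obtain ratio $1$, and we show that ratio $1$ is impossible with constants independent of $s$. Our lower bound also proves the conjecture of Tarjan and Zwick that non-standard implementations have no advantage.

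## 1 Introduction

A resizable array holds a sequence of items that can be accessed by position. A *grow* operation appends an item and a *shrink* operation removes the last one. Memory comes in blocks of fixed length, so an implementation that wastes little space has to copy items between blocks. The question is how much copying is necessary.

Tarjan and Zwick [9] gave, for every integer $2\le r\le\frac12\frac{\log N}{\log\log N}$, an implementation with $O(N^{1/r})$ extra words between operations and $O(N^{1-1/r})$ during an operation. Access takes constant time and resizing takes $O(r)$ amortized time. They proved a matching $\Omega(r)$ bound on a sequence of grows for *standard* implementations, which fill each new block by concatenating old ones. They conjectured that this restriction can be dropped.

This leaves open the leading constant, the case of less than logarithmic extra space, and the cost of sequences other than the worst one. We address all three by matching the best implementation for each individual sequence.

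As in [9], cost is the number of item assignments. In Section 2 we define a quantity $\mathrm{OPT}_s(\sigma)$ that bounds from below the cost, on the sequence $\sigma$, of every implementation with $s(N)$ extra words. Such an implementation may be non-standard, may know $\sigma$, and may use unlimited temporary space and access time.

Our main result (Theorem 6.1) is an online implementation with constant-time access whose cost on every $\sigma$ is at most
$$(1+\varepsilon)\,\mathrm{OPT}_s(\sigma).$$
It uses $O(s(N)/\varepsilon)$ extra words, and $O(s(N)/\varepsilon+N/s(N))$ during an operation. There is no additive term, and $s$ may be as small as a constant.

In the setting of [9] with $r$ fixed, the factor $1+\varepsilon$ disappears (Theorem 5.2). As a consequence, $O(N^{1/r})$ extra words allow an amortized cost of $r-1$ per grow and $r-2$ per shrink, and these constants are optimal. On the other hand, $\varepsilon$ cannot be $0$ if the space constants are to be independent of $s$ (Theorem 7.1).

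The analysis rests on an explicit lower bound for each sequence (Theorem 4.2), which charges an item according to how deeply it is ever buried. On a sequence of grows this bound equals the value of the growth game of [9], which proves the conjecture. It also extends to data structures that encode their items arbitrarily (Theorem 8.1).

Sections 2 and 3 describe the model and earlier work. Section 4 proves the lower bound. Section 5 gives the implementation for fixed $r$, and Section 6 the general one. Section 7 rules out a uniform ratio of $1$, Section 8 treats encoded items, and Section 9 lists some open questions.

## 2 Resizable arrays and schedules

We use the model of [9]. Blocks of any fixed length can be allocated and freed in constant time. A word has $w\ge\log N$ bits and holds an item or a pointer. Arithmetic, shifts and finding the most significant bit take constant time. Logarithms are binary.

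An *$(s(N),t(N))$-implementation* uses at most $N+s(N)$ words between operations, and at most $N+t(N)$ during an operation on an array of length $N$. Until Section 8, every item occupies at least one word. Every block needs a pointer, so there are at most $s(N)$ blocks between operations.

We call $s$ *regular* if it is non-decreasing, takes positive integer values and satisfies $s(2N)\le2s(N)$. We put $s(0)=s(1)$ and assume that the values $s(2^i)$ can be computed in constant time.

Throughout, $\sigma$ is a sequence of grows and shrinks applied to an empty array. Accesses do not change the layout of our data structures, and we leave them out. *Time $t$* is the moment after operation $t$, and $x_t$ is the length at that time. Positions are numbered from $1$. The *depth* of an item is the number of items after it. Each grow inserts a new item, distinct from all earlier ones.

**Definition 2.1 (Schedules).** A *schedule* for $\sigma$ is a collection of blocks. Each block $B$ has a fixed number of *slots* and is alive during an interval of times. At time $t$, $o_t(B)$ of its slots are occupied, where $o_t(B)=0$ if $B$ is not alive, and $\sum_Bo_t(B)=x_t$. The *cost* of the schedule is
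$$\sum_t\sum_B\bigl(o_t(B)-o_{t-1}(B)\bigr)^+ .$$
Let $k\ge1$ and $\ell\ge0$ be non-decreasing integer functions. In a *$(k,\ell)$-schedule*, at every time $t$ at most $k(x_t)$ blocks are alive, and they have at most $\ell(x_t)$ vacant slots in total. We let $\mathrm{OPT}_s(\sigma)$ be the least cost of an $(s,s)$-schedule.

Every grow costs at least $1$, so $|\sigma|\le2\,\mathrm{OPT}_s(\sigma)$.

**Lemma 2.2.** *Every run on $\sigma$ of an implementation with extra space $s(N)$ makes at least $\mathrm{OPT}_s(\sigma)$ item assignments.*

*Proof.* At each time designate one copy of each item, changing the choice only when that copy has been destroyed. Let $o_t(B)$ count the designated copies in $B$. This is an $(s,s)$-schedule. Its cost is at most the number of copies ever designated, and each of them was made by an assignment. ∎

## 3 Previous work

### 3.1 Space-efficient arrays

Sitarski [7] and Brodnik et al. [2] obtained $O(\sqrt N)$ extra space. Tarjan and Zwick [9] separated $s(N)$ from $t(N)$ and showed that $s(N)t(N)\ge N$. Our temporary space is therefore optimal up to a constant factor, for fixed $\varepsilon$.

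Their data structure keeps blocks of geometrically increasing sizes, governed by a redundant counter. One version of it goes down to $O(\log N)$ extra space. We borrow from it the levels, the cutting of large blocks into pieces, and the use of the most significant bit for access.

Their *growth game* models $N$ grows by a standard implementation with $k$ blocks and $\ell$ vacant slots. Every play of it is a $(k,\ell)$-schedule. They show that if $N=(\ell+1)N'$ and $\binom{n+k-1}k-1\le N'\le\binom{n+k}k-1$, then its value is
$$C_{N,k,\ell}=(\ell+1)\Bigl((N'+1)n-\tbinom{n+k}{k+1}\Bigr).$$
Their $\Omega(r)$ bound follows by estimating this value.

### 3.2 Dynamization and competitive analysis

Binomial counting of merge histories, as in our Lemma 4.3, goes back to Bentley and Saxe [1]. Mathieu, Rajaraman, Young and Yousefi [6] study merging as an online problem, with weighted insertions into immutable components. They prove that the optimal deterministic ratio with $k$ components is $k$. They also prove that some optimal solution always merges the newest components, which is the analogue in their model of the case $\ell=0$ of our Corollary 4.5. Deletions in their model are lazy and never force a component to be split. Forced splits are the main difficulty for us.

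The periodic merges in Section 6.2 resemble their Adaptive-Binary rule. Running a clock only when space is short is borrowed from Young's Landlord algorithm [10]. Giving the online algorithm a constant factor more space follows Sleator and Tarjan [8].

The lazy boundaries of Section 5.1 are discrete play operators. Their relation to truncated variation and to counting crossings is known [3, 4]. Costs that depend on the distance travelled back also appear in the list traversal algorithm of Matias and Porat [5].

## 4 A lower bound for every sequence

**Definition 4.1 (Ranks).** Let
$$D_j(x)=(\ell(x)+1)\Bigl(\tbinom{k(x)+j}{j}-1\Bigr).$$
An item is *$j$-deep* if at some time $t$ its depth is at least $D_j(x_t)$. Its *rank* is the number of $j\ge1$ for which it is $j$-deep. Let
$$\Phi_{k,\ell}(\sigma)=\sum_{\text{inserted items }e}\bigl(1+\operatorname{rank}(e)\bigr)+\sum_{\text{removed items }e}\operatorname{rank}(e),\qquad \Phi_s=\Phi_{s,s}.$$

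**Theorem 4.2.** *Every $(k,\ell)$-schedule for $\sigma$ costs at least $\Phi_{k,\ell}(\sigma)$.*

### 4.1 Tokens

We first express the cost of a schedule as the movement of tokens. Tokens need not correspond to items. At time $t$ they fill the first $o_t(B)$ slots of each block $B$. The *gap* of a slot is the number of slots after it in its block.

For each operation make two lists.

- The first starts with the vacated slots of the blocks that die, in order of decreasing gap. The other vacated slots follow. For a grow, it ends with a new token.
- The second starts with the filled slots of the blocks that are born, in order of decreasing gap. The other newly filled slots follow. For a shrink, it ends with the entry "deleted".

The lists have equal length. Send the $i$-th token of the first list to the $i$-th entry of the second. A transfer between two slots is a *move*. The cost of the schedule is the number of grows plus the number of moves. The construction is symmetric under reversal of time, and it has the following property.

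> $(*)$ If at most $\ell$ slots are vacant at time $t$, then every slot of gap greater than $\ell$ in a block born in operation $t$ receives its token from a block that dies in operation $t$.

To see this, let the dying blocks hold $m$ tokens. The surviving blocks have at least $x_{t-1}-m$ slots, and at time $t$ there are at most $x_{t-1}+1+\ell$ slots. So the new blocks have at most $m+\ell+1$ slots, and at most $m$ of these have gap greater than $\ell$. Such slots are occupied, and they head the second list.

**Lemma 4.3.** *Consider a forest with at most $j$ generations whose nodes are nonempty intervals of integers. Suppose that all roots end at the same point, each child ends just before its parent begins, and no point lies in more than $k$ intervals. Then there are at most $\binom{k+j}j-1$ nodes.*

*Proof.* We use induction on $j$, the case $j=0$ being trivial. There are at most $k$ trees, and each covers an interval ending at the common endpoint. Order the trees by the first point they cover. Every point covered by the $i$-th tree is also covered by each of the $i-1$ earlier trees. Deleting its root therefore leaves a forest of the same kind with parameters $j-1$ and $k-i+1$. The number of nodes is at most $\sum_{q=1}^k\binom{q+j-1}{j-1}=\binom{k+j}j-1$. ∎

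**Lemma 4.4.** *Suppose that $x_t\le X$ for $a\le t\le b$, and let $j\ge1$. Of the tokens present at time $b$ but not at time $a$, at most $D_j(X)$ make fewer than $j$ moves between these times. The same holds for the tokens present at $a$ but not at $b$.*

*Proof.* By symmetry it suffices to prove the first claim. Write $k=k(X)$ and $\ell=\ell(X)$, and restrict all lifetimes to $[a,b]$.

The blocks alive at $b$ form generation $1$. Generation $i+1$ consists of the blocks, not yet classified, that die in an operation in which a block of generation $i$ is born. Choose one such block as the parent. By Lemma 4.3, the first $j$ generations have at most $\binom{k+j}j-1$ blocks. They therefore have at most $D_j(X)$ slots of gap at most $\ell$.

Trace one of the tokens in question backwards from time $b$. A slot of gap greater than $\ell$ is never vacant while its block is alive. If the token is in such a slot, it has been there since the block was born, because it did not exist at time $a$. By $(*)$ it came from a block that died in that operation, and we continue from that block.

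Each step undoes a move. So we stop at a slot of gap at most $\ell$ in one of the first $j$ generations. The token occupies this slot at the last time its block is alive. Hence different tokens lead to different slots. ∎

### 4.2 Proof of Theorem 4.2

Fix $j\ge1$. Let $f(x)=x-D_j(x)$, and let $\gamma(p)$ be the least $x$ with $f(x)\ge p$, or $\infty$ if there is none. The function $\gamma$ is non-decreasing and $\gamma(p)>p$. An item at position $p$ is $j$-deep exactly when the length reaches $\gamma(p)$ during its life.

To each $j$-deep item assign the time interval from just before its insertion until the length next equals $\gamma(p)$. Repeatedly unite intervals that share an operation, and call the resulting intervals *ascents*. An ascent $[a,b]$ satisfies
$$x_a<x_t<x_b\qquad(a<t<b),$$
since the original intervals do and uniting preserves this property.

We claim that at most $x_b-x_a-D_j(x_b)$ items belong to the ascent. Their positions exceed $x_a$. One of them has a position $p^*$ with $\gamma(p^*)=x_b$. For any other position $p$, either $\gamma(p)=x_b$ or $p<p^*$. In both cases $p\le f(x_b)$.

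It remains to see that their positions are distinct. For this we show that none of them is removed during the ascent. Suppose that $e$ is. Its removal lies in the interval of an item $e'$ that survives this operation. Then $e'$ lies below $e$ throughout the life of $e$. As $\gamma$ is monotone, the interval of $e'$ ends no later than that of $e$, which is before $e$ is removed. This contradiction proves the claim.

At least $x_b-x_a$ tokens are present at $b$ but not at $a$. By Lemma 4.4, at least $x_b-x_a-D_j(x_b)$ of them make their $j$-th move during the ascent. Color these moves red. Over all ascents and all $j$ these moves are distinct, so the number of red moves is at least the sum of all ranks.

Now apply the same argument in reversed time to the removed $j$-deep items. It gives *descents* $[c,d]$, with $x_c>x_t>x_d$ for $c<t<d$. For tokens present at $c$ but not at $d$, color blue the $j$-th move from the end, if it is made during the descent. The number of blue moves is at least the sum of the ranks of the removed items.

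Suppose that a move is red for an ascent $[a,b]$ and blue for a descent $[c,d]$, possibly with different values of $j$. It lies in both intervals, so $c<b$. Its token is created after $a$ and is present at $c$, so $a<c$. The token is present at $b$ and deleted by $d$, so $b<d$. The ascent now gives $x_c<x_b$ and the descent gives $x_b<x_c$, a contradiction. Thus no move is counted twice. ∎

### 4.3 The growth game

**Corollary 4.5.** *Let $k,\ell$ be constants and let $\ell+1$ divide $N$. The least cost of a $(k,\ell)$-schedule for $N$ grows is exactly $C_{N,k,\ell}$.*

*Proof.* There are $(N-D_j)^+$ items that are $j$-deep. In the notation of Section 3.1,
$$\Phi_{k,\ell}=\sum_{j\ge0}(N-D_j)^+=(\ell+1)\sum_{j=0}^{n-1}\Bigl(N'+1-\tbinom{k+j}{k}\Bigr)=C_{N,k,\ell}.$$
An optimal play of the game attains this value. ∎

By Lemma 2.2, the lower bounds that [9] derives from the game hold for non-standard implementations as well.

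## 5 An optimal implementation for fixed $r$

In Sections 5.1 and 5.2, $s$ is a constant power of two and $x$ is the current length. We divide the positions into intervals called *segments*, and independently into intervals called *pages*. There is one memory block for each nonempty intersection of a segment and a page. An item is copied only when its segment or page changes. An interval is *aligned* if it has the form $(ib,(i+1)b]$ with $b$ a power of two.

### 5.1 Levels

Let $2s=b_0<b_1<\dots<b_J$ be powers of two. For $1\le j\le J$ we keep a *boundary* $P_j$, initially $0$. After each operation:

- if $x=P_j+4b_j$, increase $P_j$ by $b_j$;
- if $P_j>0$ and $x<P_j+b_j$, decrease $P_j$ by $b_j$.

Thus $P_j$ is a multiple of $b_j$, and
$$x-P_j<4b_j,\qquad x-P_j\ge b_j\ \text{ if }P_j>0.\tag{1}$$

Put $P_0=x$. We always have $P_{j+1}\le P_j$. Indeed, $P_{j+1}$ rises only to $x-3b_{j+1}<P_j$. And $P_j$ falls only to the largest multiple of $b_j$ that is at most $x-b_j$, which is at least $P_{j+1}$.

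For $j<J$, *level $j$* consists of the positions in $(P_{j+1},P_j]$, divided into aligned segments of length $b_j$. The last segment of level $0$ may be partly vacant. In this section $P_J$ will remain $0$. Section 6 deals with the positions up to $P_J$.

**Lemma 5.1.** *For an item $e$, let $n(e)$ be the number of $j\ge1$ such that $e$ ever has depth at least $b_j$. The total distance moved by the boundaries is at most*
$$\sum_{\text{inserted }e}n(e)+\sum_{\text{removed }e}n(e).$$
*The levels can be maintained in $O(s+\log b_J+\sum_jb_{j+1}/b_j)$ extra words, in time proportional to this distance plus $|\sigma|$, so that the segment of a position is found in constant time.*

*Proof.* When $P_j$ rises from $P$ to $P+b_j$, charge the items in positions $(P+2b_j,P+3b_j]$. They have depth at least $b_j$. If $P_j$ later returns to $P$, then they have all been removed, and we charge their removals. For each $j$, an insertion or removal is charged at most once. This proves the bound.

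Keep the segments of level $j$ in a cyclic table with $4b_{j+1}/b_j$ entries, indexed by $\lceil p/b_j\rceil$ for a position $p$. Given a position of depth $z$, a table indexed by the most significant bit of $z$ gives the largest $i$ with $b_i\le z$, or $0$ if there is none. By (1), the level is one of $i-2,i-1,i$, where level $J$ means $p\le P_J$.

For each $j$, store the interval of values of $x$ for which none of $P_j,\dots,P_J$ has to move. If $P_j$ is the highest boundary that moves in an operation, we find it and update these intervals in $O(j)=O(b_j)$ time. ∎

### 5.2 Pages

Pages are aligned intervals of length at least $2s$, so they do not cut segments of level $0$. The pointer to a block is kept with its segment if the two begin at the same position, and with its page otherwise. A position can therefore be accessed in constant time once its segment and page are known. The number of blocks is at most the number of segments plus the number of pages.

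An operation first computes the new segments. It then treats the affected pages one at a time. For each page it allocates the new blocks, copies the items, and frees the old blocks. Apart from bookkeeping, the temporary space is the length of one page.

### 5.3 Zones

Now let $s$ be a regular function. Let $\hat s(N)$ be $s(2^{\lceil\log N\rceil})$ rounded up to a power of two, so that $s(N)\le\hat s(N)<4s(N)$. A *zone* is a maximal interval of positions $(N_{i-1},N_i]$ on which $\hat s$ has a constant value $s_i$. Here $N_0=0$, the other finite endpoints are powers of two, and the last zone may be infinite.

We store each zone as a separate array with constant parameter $s_i$. It receives the subsequence $\sigma_i$ of the operations that insert or remove one of its positions. An item of zone $i$ that is $j$-deep in $\sigma_i$ for $s_i$ is also $j$-deep in $\sigma$ for $s$, since $s\le s_i$ in the zone. Hence
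$$\sum_i\Phi_{s_i}(\sigma_i)\le\Phi_s(\sigma)\le\mathrm{OPT}_s(\sigma).\tag{2}$$

The $s_i$ are distinct powers of two, so their sum over the nonempty zones is $O(s(N))$. The zone of position $p$ is found in a packed table indexed by $\lceil\log p\rceil$. This table has $O(w)$ entries of $O(\log 2s(N))$ bits, and so fits in $O(s(N))$ words.

When zone $i>1$ becomes empty, we keep its tables until the length drops to $N_{i-1}/2$. For a fixed regular function we have $s_i=O(N_{i-1})$, so setting up tables of size $O(s_i)$ takes constant amortized time.

### 5.4 Choosing the sizes

For a constant power of two $s$, let $\varphi$ be the continuous function on $[0,\infty)$ with $\varphi(0)=\log2s$ and slope $\lceil\log(1+s/j)\rceil$ on $[j-1,j]$. With $k=\ell=s$ we have
$$2^{\varphi(j)}\ge2s\tbinom{s+j}j\ge D_j.\tag{3}$$

**Theorem 5.2.** *Fix $r\ge2$ and $c>0$, and let $s(N)=\lceil cN^{1/r}\rceil$. There is a deterministic online $(O(N^{1/r}),O(N^{1-1/r}))$-implementation with constant worst-case access time whose cost on every $\sigma$ is at most $\Phi_s(\sigma)\le\mathrm{OPT}_s(\sigma)$. Its running time is $O(\Phi_s(\sigma))$. The hidden constants depend on $r$ and $c$.*

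*Proof.* In zone $i$ take $b_j=2^{\varphi(j)}$, and let $J\ge1$ be least with $b_J\ge N_i$. Then $P_J$ stays $0$. We have $N_i=O(s_i^r)$ and $b_j\ge\max(2^j,s_i^{j+1}/j!)$, so $J=O(1)$. Each ratio $b_{j+1}/b_j$ is $O(s_i)$.

Use fixed pages of length $\max(2s_i,N_i/s_i)$. There are $O(s_i)$ of them. Every $N$ in the zone satisfies $N_i=O(N)$, so a page has length $O(N^{1-1/r})$. This gives both space bounds.

By (3), $n(e)$ is at most the rank of $e$ in $\sigma_i$. By Lemma 5.1 the zone costs at most $\Phi_{s_i}(\sigma_i)$. Now use (2). ∎

**Corollary 5.3.** *For every fixed integer $r\ge2$ there is an $(O(N^{1/r}),O(N^{1-1/r}))$-implementation with constant-time access and amortized cost $r-1$ per grow and $r-2$ per shrink. Every implementation with $O(N^{1/r})$ extra space has cost at least $(r-1-o(1))N$ on $N$ grows, and at least $(2r-3-o(1))N$ if these are followed by $N$ shrinks.*

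*Proof.* Take $c=r$. Then $D_{r-1}(x)\ge s(x)^r/(r-1)!\ge x$, so all ranks are at most $r-2$. Conversely, $s(N)=O(N^{1/r})$ gives $D_{r-2}(N)=o(N)$. After $N$ grows, all but $o(N)$ items therefore have rank at least $r-2$. ∎

## 6 A $(1+\varepsilon)$-optimal implementation for every $s$

**Theorem 6.1.** *For every $0<\varepsilon<1$ and every regular $s$ there is a deterministic online*
$$\bigl(O(s(N)/\varepsilon),\ O(s(N)/\varepsilon+N/s(N))\bigr)\text{-implementation}$$
*with $O(1)$ worst-case access time whose cost on every $\sigma$ is at most $(1+\varepsilon)\mathrm{OPT}_s(\sigma)$. These hidden constants are absolute. For fixed $s$ and $\varepsilon$, the running time on $\sigma$ is $O(\mathrm{OPT}_s(\sigma))$.*

The sizes of Section 5 need too many segments when there are many levels, so we space them slightly more closely. This suffices when $s\ge\log N$. For smaller $s$ we cannot afford a segment at every scale, and we store the deep part of the array in an adaptive structure, the *chain*.

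Let $u\ge16$ be a power of two, eventually of order $1/\varepsilon$. Until Section 6.5, $s$ is a constant power of two, $\Phi=\Phi_s(\sigma)$, and $M=u^s$.

### 6.1 The sizes

Let $\xi_i=i$ for $0\le i\le u$, and $\xi_i=u+(i-u)\frac u{u+1}$ for $i>u$. Let $b_0<\dots<b_J$ be the distinct numbers $2^{\lceil\varphi(\xi_i)\rceil}$ that are at most $M$.

We have $\varphi(s)\le\log2s+\log\binom{2s}s+s\le4s\le\log M$, and $\varphi$ has slope $1$ beyond $s$. Thus every power of two from $2^{\varphi(s)}$ on occurs, and $b_J=M$.

**Lemma 6.2.** *We have $\sum_jb_{j+1}/b_j=O(us)$, and $n(e)\le(1+1/u)\operatorname{rank}(e)$ for every item $e$.*

*Proof.* Since $\xi_i\ge i/2$ and $\varphi$ is concave, the sizes given by $\xi_{i+1}$ and $\xi_i$ have ratio at most
$$4\Bigl(1+\frac{2s}{i+1}\Bigr)^{\xi_{i+1}-\xi_i}.$$
The terms with $i<u$ sum to $O(us)$. Those with $u\le i<2s$ sum to at most $4\sum_{i=1}^{2s}(4s/i)^{u/(u+1)}=O(us)$. The remaining ratios are at most $8$, and there are at most $\log M=s\log u$ distinct sizes.

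An item of rank $n$ always has depth less than $D_{n+1}\le2^{\varphi(n+1)}$. So $n(e)$ is at most the number of $i\ge1$ with $\xi_i<n+1$. If $n<u$, this number is $n$. Otherwise the condition is $i<n+(n+1)/u$, which for integers implies $i\le n+n/u$. ∎

### 6.2 The chain

Let $y=P_J/M$. We view the first $P_J$ positions as a stack of $y$ *units*, each of $M$ positions. A change of $y$ is a *step*. By (1),
$$0\le x/M-y<4.\tag{4}$$

The chain is a list of *nodes*. A node has a fixed *base* $\beta$ and *size* $h\ge1$, where $y=\beta+h$ when it is created. If $h$ has $\lambda$ binary digits, the node has parameters
$$g=32\lceil\lambda/s\rceil^2,\qquad\delta_0=\lfloor h/2^g\rfloor.$$
It also stores the minimum $\mu$ of $y$ since its creation, a *margin* $\delta$, and a *top* $\theta$. Its segment consists of units $\beta+1,\dots,\theta$. The first base is $0$, each top is the next base, and the last top is $y$.

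We use two procedures.

- $\mathit{Start}(\beta)$: if $y>\beta$, append a node $v$ with base $\beta$, size $y-\beta$, $\mu=y$ and $\delta=\delta_0$, and call $\mathit{Place}(v)$.
- $\mathit{Place}(v)$: set $\theta\gets\mu-\delta$ and call $\mathit{Start}(\theta)$.

There is also a *clock*, which is unrelated to the number of operations. The *age* of a node is the clock time since its creation. The following rules can be applied to a node $v$. Each first discards all nodes after $v$.

| Rule | Condition | Action |
|---|---|---|
| Escape | $\lvert y-\beta-h\rvert>h/g^4$ | discard $v$; $\mathit{Start}(\beta)$ |
| Cut | no escape, and $y<\theta$ | $\delta\gets2\delta+1$; $\mathit{Place}(v)$ |
| Tick | the age reaches a positive multiple of $gh$ below $g^3h$ | $\delta\gets\delta_0$; $\mathit{Place}(v)$ |
| Expire | the age reaches $g^3h$ | discard $v$; $\mathit{Start}(\beta)$ |

Let $K=2s(13+\log u)$. After each step we do the following.

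1. Update the minima. Apply Escape or Cut to the first node that satisfies one of their conditions. If there is no such node, call $\mathit{Start}$ at the last top, or at $0$ if the chain is empty.
2. While there are more than $K$ nodes, advance the clock until Tick or Expire is next due, and apply it to the first node for which it is due.

Informally, a node bets that $y$ will not fall below its top. A lost bet doubles its margin. When there are too many segments, the clock runs and the margins are withdrawn.

The ticks of a node divide its life into *rounds*. A node is *steep* if it has a successor of size at most $4h/2^g$.

**Lemma 6.3.**

1. *Every node has $\beta<\theta\le\beta+h$, and its successor has size at most $h/g^3$.*
2. *A round contains fewer than $g$ cuts, and $\delta$ takes at most $g$ values during the life of a node.*
3. *At most $s$ nodes of the chain are steep.*
4. *The loop terminates, and there are never more than $K+2s$ nodes.*

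*Proof.* At a cut, $y$ is at least $\delta+1$ below an earlier value of $\mu$, which is at most $\beta+h$. The node does not escape, so $\delta+1\le h/g^4$ before the cut. Also $\delta_0\le h/g^4$. Hence $\delta\le2h/g^4$ always, which gives the bounds on $\theta$. A successor is created with size
$$y-\theta\le(y-\mu)+\delta\le4h/g^4.$$
This proves (1). In every round, $\delta+1$ starts at $\delta_0+1>h/2^g$, doubles at each cut, and is less than $h$ after a cut. This proves (2).

A steep node has at least $g-2\ge g/2$ more binary digits than its successor. The sets of integers in $(\lambda-g/2,\lambda]$ are therefore positive and disjoint for different steep nodes. Each contributes at least $1/2$ to
$$\sum_{i\ge1}\frac1{32\lceil i/s\rceil^2}<\frac s{16}.$$
This proves (3).

The nodes created since the last step form a suffix of the chain. They have $\mu=y$ and $\delta=\delta_0$, so all but the last are steep. There are thus at most $2s$ of them, and at most $K$ older nodes. The loop ends at the latest when the first node expires. ∎

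### 6.3 The cost of the chain

Let $L_v$ be the clock lifetime of node $v$, and call $g_v^2h_v$ its *weight*. Summing over all nodes ever created, put
$$L=\sum_vL_v,\qquad W=\sum_vg_v^2h_v.$$
Node $v$ has at most $1+L_v/(g_vh_v)$ rounds, so it is placed at most $g_v+L_v/h_v$ times. Each placement forms a segment of at most $h_v$ units. The chain therefore copies at most $M(W+L)$ items. We bound each of $W$ and $L$ in terms of the other.

**Lemma 6.4.** $W\le L/8+O(\Phi/(uM))$.

*Proof.* Let $F$ be the total weight of the nodes that escape, together with the first node of the final chain. A node that expires has weight $L_v/g_v\le L_v/32$.

Any other node is the last successor of some node $v$ during one placement of $v$. Its weight is at most $h_v/g_v$, by Lemma 6.3(1). The total for a given $v$ is at most $h_v+L_v/g_v\le(g_v^2h_v+L_v)/32$. Hence $W\le F+L/32+(W+L)/32$, and so $W\le2F+L/8$.

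It remains to show that $F=O(\Phi/(uM))$. With each node counted in $F$, associate an interval of steps over which $y$ changes by $\Delta>h/g^4$ in absolute value. For an escaping node, this is its life. For the final first node, it runs from the beginning until the node is created. Nodes with the same $\lambda$ never coexist, so the intervals of escaping nodes with the same $\lambda$ are disjoint.

For a unit, let $z$ be the largest number of units above it between its push and its pop. If $y$ rises by $\Delta$ over an interval, at least $\Delta/2$ units with $z\ge\lfloor\Delta/2\rfloor$ are pushed in it. If $y$ falls by $\Delta$, that many such units are popped in it. Charge $2g^6$ to each of them. This covers the weight $g^2h$.

A unit is charged at most three times for each $\lambda$, and only if $2^\lambda<4g^4(z+1)$. Take the largest $\lambda$ for which it is charged and put $a=\lceil\lambda/s\rceil$, so that $g=32a^2$. Then $2^{a-1}<4g^4(z+1)^{1/s}$. Since $ag^{10}=O(2^a)$, the total charge to the unit is at most
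$$6sag^6=O\bigl(s(z+1)^{1/s}\bigr).\tag{5}$$

Let the unit be the $\pi$-th in the stack. When it first has $z$ units above it, $x=(\pi+z+3)M$. The $M$ items then in positions $((\pi+1)M,(\pi+2)M]$ have depth at least $(z+1)M$. They are removed by the time the unit is popped, so different units give disjoint sets of items.

For $j\ge s$ we have $D_j\le2^s\binom{s+j}s\le(11j/s)^s$. Each of these $M$ items therefore has rank at least $\lfloor us(z+1)^{1/s}/11\rfloor$. Comparing with (5) gives $MF=O(\Phi/u)$. ∎

To bound $L$ we compare directly with a schedule. For use with zones, we allow it to hold additional items. A *padded schedule* has total occupancy $x_t+x^*$ for some fixed $x^*\ge0$, at most $s$ live blocks, and at most $s$ vacant slots. Its cost includes the initial occupancy $x^*$.

**Lemma 6.5.** *If $\sigma$ has a padded schedule of cost $Z$, then $L\le2W+6Z/(uM)$.*

*Proof.* For a block $B$ of the schedule, let $m_B$ be its largest occupancy divided by $M$. Then $\sum_Bm_B\le Z/M$. The clock instants that pass during the operations $t$ for which $B$ is alive at time $t$ form an interval. For an instant $\tau$ in this interval, let $\eta_B(\tau)$ be its distance from the nearer end.

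Fix an instant $\tau$ strictly between two applications of rules, during operation $t$. Let the chain be $v_1,\dots,v_q$, with sizes $h_1,\dots,h_q$. The clock is running, so $q>K$.

Call a node *stale* if its margin exceeds $\delta_0$ and never has its present value in a later round. For each value of the margin, this can happen in only one round. Thus node $v$ is stale for at most $g_v^2h_v$ clock time in total.

Let $2\le i\le q-2$, and suppose that $v_i$ is neither steep nor stale. We claim that at some time $t'$ during its life,
$$y_{t'}\le y_t-h_{i+1}/8.\tag{6}$$
Since $v_{i+1}$ has not escaped, the fields of $v_i$ satisfy
$$h_{i+1}/2\le y_t-\theta\le(y_t-\mu)+\delta.$$
If $y_t-\mu\ge h_{i+1}/4$, take a time at which the minimum $\mu$ was attained. Otherwise $\delta>h_{i+1}/4>\delta_0$, because $v_i$ is not steep. Because it is not stale, a cut in a later round raises its margin from $(\delta-1)/2$ to $\delta$. The minimum never increases, so at that cut $y\le\mu-(\delta+1)/2$, where $\mu\le y_t$ is the present minimum. This proves (6).

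The blocks alive at both $t$ and $t'$ have at most $x^*+x_{t'}+s$ slots. By (4) and (6), the blocks alive at $t$ but not at $t'$ have total occupancy at least
$$x_t-x_{t'}-s\ge M(h_{i+1}/8-5)\ge Mh_{i+1}/16.$$
Here we used $s\le M$ and $h_{i+1}\ge32^3$, which holds since $v_{i+1}$ has a successor. Each of these blocks is born or dies between $t$ and $t'$, so it has $\eta_B(\tau)\le g_i^3h_i\le h_{i-1}$. Consequently
$$\sum_{B\text{ alive at }t:\ \eta_B(\tau)\le h_{i-1}}\min\Bigl(1,\frac{16m_B}{h_{i+1}}\Bigr)\ge1.\tag{7}$$

Sum (7) over all these $i$, and consider the contribution of one block $B$. The indices with $h_{i+1}>16m_B$ contribute at most $2$, as the sizes decrease geometrically. The other indices contribute $1$ each, and all but the first and last of them satisfy $\eta_B(\tau)\le h_i\le16m_B$. With $\log^+=\max(0,\log)$, the contribution of $B$ is therefore at most
$$9+\log^+\frac{m_B}{\eta_B(\tau)}\le9+\log u+\log^+\frac{m_B}{u\,\eta_B(\tau)}.$$

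There are at most $s$ live blocks, at most $s$ steep nodes, and three excluded indices. Hence
$$q\le s(13+\log u)+\#\{\text{stale nodes}\}+\sum_{B\text{ alive at }t}\log^+\frac{m_B}{u\,\eta_B(\tau)}.$$
The first term on the right is $K/2<q/2$.

Now integrate over $\tau$. The integral of $q$ is $L$, and stale nodes contribute at most $W$. Block $B$ contributes at most
$$2\int_0^{m_B/u}\log\frac{m_B}{u\eta}\,d\eta\le\frac{3m_B}u.$$
Thus $L\le L/2+W+3Z/(uM)$. ∎

Together the two lemmas give
$$M(W+L)=O\bigl((\Phi+Z)/u\bigr).\tag{8}$$

### 6.4 Access and temporary space

The chain takes $O(K)$ words. For access we also keep a packed table that gives, for each $i$, the number of nodes of size at least $2^i$. It takes $O(\log K)$ words. Creating or discarding a node of size $h$ changes $O(\log2h)$ entries.

The $d$-th unit from the top belongs to the last node with $y-\beta\ge d$. Every node has $h/2\le y-\beta\le2h$, and the sizes decrease geometrically. The table entry for $\lfloor\log d\rfloor$ therefore leaves $O(1)$ candidates, and access takes constant time.

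Each step and each application of a rule needs $O(K)=O(M)$ further time for scanning the chain. The total time is thus bounded by a constant times the bounds of Lemma 5.1 and (8).

To define the pages, keep a power of two $H$, initially $2s^2$. Divide $(0,H]$, and each interval $(2^i,2^{i+1}]$ with $2^i\ge H$, into $s$ equal pages. Double $H$ when $x$ reaches $4uH$. If $H>2s^2$, halve it when $x$ drops to $uH$.

There are $O(s\log u)$ pages in use, each of length at most $\max(2s,x/s)$. The page of a position is computed from its most significant bit.

A change of $H$ copies at most $2H$ items, one page of the coarser division at a time, and rebuilds the table of pages. Just after a change, $x=2uH$. Every change is therefore preceded by at least $uH$ operations with the current $H$. These changes cost at most $2|\sigma|/u\le4\Phi/u$ in total.

Combining this with Lemmas 5.1 and 6.2 and with (8), the implementation for constant $s$ has extra space $O(us)$, temporary space $O(us+x/s)$, and cost at most
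$$\Phi+O\bigl((\Phi+Z)/u\bigr).\tag{9}$$

### 6.5 Proof of Theorem 6.1

Use this implementation in every zone. The bounds on space and access time follow from Section 5.3. For the cost we need padded schedules for the zones.

Fix an optimal $(s,s)$-schedule for $\sigma$. For each zone $i$ that is used, observe it just before the first operation of $\sigma_i$ and just after each operation of $\sigma_i$. This gives a padded schedule for $\sigma_i$ with parameter $s_i$ and $x^*=N_{i-1}$. Let $Z_i$ be its cost. We claim that
$$\sum_iZ_i\le3\,\mathrm{OPT}_s(\sigma)+4|\sigma|\le11\,\mathrm{OPT}_s(\sigma).\tag{10}$$

The initial occupancy $N_{i-1}$ is at most $2|\sigma_{i-1}|$, so these terms sum to at most $2|\sigma|$. By the triangle inequality, the rest of $Z_i$ is at most the original cost of the operations of $\sigma_i$, plus the cost of jumping over each excursion that leaves the zone and returns to it.

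If an excursion stays in the adjacent zone, the jump costs at most the original cost of its operations. Otherwise the excursion crosses the adjacent zone in both directions. The jump costs at most the current length, which is $N_{i-1}$ or $N_i$. Zone endpoints at least double, so this is at most the number of operations of the excursion in the adjacent zone. Each operation is charged only by its own zone and the two adjacent ones. This proves (10).

By (2), (9) and (10), the total cost is at most $(1+O(1/u))\mathrm{OPT}_s(\sigma)$, and the same bounds give the running time. Choose $u=\Theta(1/\varepsilon)$ large enough. ∎

## 7 Ratio 1 cannot be attained uniformly

It is natural to ask for ratio $1$, as in Theorem 5.2, with absolute constants in the space bounds. This is impossible even offline.

**Theorem 7.1.** *For every $C\ge1$ there is $\delta>0$ such that, for infinitely many constants $s$, every $(Cs,C(s+N/s))$-implementation has cost at least $(1+\delta)\mathrm{OPT}_s(\sigma)$ on some sequence $\sigma$ of grows.*

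*Proof.* Let $s=4n$, and let $\sigma$ consist of $N=n^3$ grows. We can put new items in blocks of length $n$ and merge every $n$ such blocks into one. This needs at most $s$ extra words for large $n$, and costs $2N$.

Consider an implementation as in the statement, and put $A=4C$. It has at most $An$ blocks. A block holds no items when it is allocated. So for $x\ge n^2$, any block allocated by time $x$ has length at most $2Ax/n$.

Let $Q=\lceil10A^2\rceil$, and let $n$ be a large multiple of $Q^Q$. Call a block *final* if it is alive at time $N$. Among the $Q$ disjoint time windows $(x/Q,x]$ with $x=N/Q^i$ and $0\le i<Q$, choose one in which at most $An/Q$ final blocks are born. These blocks have total length at most $2A^2x/Q\le x/5$. The final blocks born earlier have total length at most $An\cdot2Ax/(Qn)\le x/5$.

Apply Section 4.1 to the schedule of Lemma 2.2. At least $3x/5$ tokens present at time $x$ lie outside the final blocks, and so move later. By Lemma 4.4, at any time all but $O(n^2)$ tokens have already moved. Thus $N-O(n^2)$ tokens move at least once, and $3x/5-O(n^2)$ of them move at least twice. The cost is at least $(2+\frac35Q^{-Q})N-O(n^2)$. ∎

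## 8 Encoded items

Finally we drop the assumption that items are stored in separate words. An *encoding implementation* stores $w$-bit items in any way it likes. Between operations its whole state lies in at most $s(N)$ blocks of total length at most $N+s(N)$. New blocks are filled with zeros. It may be randomized, but must answer accesses correctly.

**Theorem 8.1.** *Let $s$ be non-decreasing, and suppose that $w\ge2\log(N+s(N))$ for all lengths $N$ reached by $\sigma$. Let $E$ be the expected number of words written by an encoding implementation on $\sigma$, with independent uniformly random items. Then*
$$\mathrm{OPT}_{7s}(\sigma)\le2E+O(|\sigma|).$$
*If $\sigma$ consists of $N$ grows, then $\mathrm{OPT}_{7s}(\sigma)\le E+O(s(N))$.*

*Proof.* Fix the random choices of the implementation. Call a word of a live block *dirty* if it has been written since the block was allocated. Let $x_t-z_t$ be the number of dirty words at time $t$, and write $x=x_t$ and $s=s(x_t)$.

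A state with $z_t=z\ge0$ is determined by the addresses and lengths of the blocks, the set of dirty words, and their contents. The number of such states is at most
$$2^{2sw}\binom{x+s}{s+z}2^{(x-z)w}\le2^{xw}\,2^{(5s-z)w/2}.$$
The state determines the $x$ items, so $\Pr[z_t=z]\le2^{(5s-z)w/2}$. Hence $R=\sum_t(z_t-5s(x_t))^+$ has expectation $O(|\sigma|2^{-w/2})$.

We build a schedule from the real blocks and two kinds of imaginary ones. *Reserve* blocks have one slot and are freed when vacated. An *overflow* block lives for a single time.

In operation $t$, create a token for a grow, or delete any token for a shrink. Collect the new token, if any, the tokens in blocks that die, and enough reserve tokens to leave at most $5s(x_t)$ reserve blocks. Put each collected token in the first available of:

1. a vacant dirty word;
2. a new reserve block, if there are fewer than $5s(x_t)$;
3. any vacant word of a real block;
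4. a new overflow block, of exactly the length needed for all remaining tokens.

The overflow block is used only when no slot is vacant, so this is a $(7s,7s)$-schedule. Its cost is at most the number of placements.

There are at most $R$ placements of types 3 and 4. A placement of type 1 either is the first into its word, and is charged to a write, or follows the deletion of a token from that word, and is charged to a shrink. No token has two consecutive placements of type 2. So their number is at most the number of grows plus the number of other placements. This proves the first claim.

If there are only $N$ grows, no token leaves the reserve, so there are at most $5s(N)$ placements of type 2. Also $R$ has expectation $O(1)$. This proves the second claim. ∎

Thus the $\Omega(r)$ bound of [9], and the constant $r-1$ of Corollary 5.3, hold for the number of words written under any encoding. Moreover, for regular $s$, the implementation of Theorem 6.1 for $7s$ runs on every sequence within a constant factor of the expected time, on random items, of any encoding implementation with extra space $s$.

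## 9 Concluding remarks

A constant factor in the extra space makes up, to within $1+\varepsilon$, for not knowing the future and for any advantage of a more general layout. When $s(N)\ge\log N$ the chain is never used, and the cost is at most $1+\varepsilon$ times the explicit quantity $\Phi_s(\sigma)$. The constants in the analysis of the chain are large, and we have not tried to reduce them.

We do not know the best dependence of the space on $\varepsilon$. Theorem 7.1 uses the bound on temporary space, and it remains open whether a uniform ratio of $1$ is possible online without that bound. Our results concern arrays that change at one end. The usual simulation of a double-ended array by two such arrays does not obviously preserve optimality on each sequence.

## References

1. J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms* 1(4):301–358, 1980.
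2. A. Brodnik, S. Carlsson, E. D. Demaine, J. I. Munro and R. Sedgewick. Resizable arrays in optimal time and space. *WADS 1999*, 37–48.
3. R. Ghomrasni and R. Łochowski. The play operator, the truncated variation and the generalisation of the Jordan decomposition. arXiv:1311.6405.
4. R. M. Łochowski. On a generalisation of the Banach indicatrix theorem. arXiv:1503.01746.
5. Y. Matias and E. Porat. Efficient pebbling for list traversal synopses. arXiv:cs/0306104.
6. C. Mathieu, R. Rajaraman, N. E. Young and A. Yousefi. Competitive data-structure dynamization. *SODA 2021*; *ACM Trans. Algorithms*, 2024. arXiv:2011.02615.
7. E. Sitarski. Algorithm alley: HATs: Hashed array trees. *Dr. Dobb's Journal*, 1996.
8. D. D. Sleator and R. E. Tarjan. Amortized efficiency of list update and paging rules. *Comm. ACM* 28(2):202–208, 1985.
9. R. E. Tarjan and U. Zwick. Optimal resizable arrays. *SOSA 2023*. arXiv:2211.11009.
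10. N. E. Young. On-line file caching. *Algorithmica* 33(3):371–383, 2002.
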